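\documentclass{article}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{question}[lemma]{Question}

\newcommand{\mad}{\mathrm{mad}}

\begin{document}

\title{Decreasing the maximum average degree without flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\mad(G)$ denote the largest average degree of a subgraph of $G$. Nadara and Smulewicz showed that, for each positive integer $k \le \mad(G)$, one can lower $\mad(G)$ by at least $k$ by removing a $(k-1)$-degenerate induced subgraph, and that such a subgraph can be found in polynomial time. We give a short proof of their theorem. We assign to the vertices heights that maximize one explicit function, and then select vertices greedily from the highest to the lowest. If a dense set were left over, raising it by one unit would increase the function.
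\end{abstract}

\section{Introduction}

A bound on the maximum average degree of a graph often forces a partition of its vertices into sparser parts; see for instance \cite{Dross, Kopreski}. A general result of this type was obtained by Nadara and Smulewicz, and the purpose of this note is to prove it more simply.

\begin{theorem}[\cite{NS}] \label{mainres}
Let $G$ be a simple graph and let $k$ be a positive integer with $k \le \mad(G)$. Then some set $S \subseteq V(G)$ induces a $(k-1)$-degenerate graph and satisfies $\mad(G-S) \le \mad(G) - k$. Furthermore, a set with these properties can be found in polynomial time.
\end{theorem}

We know of two earlier proofs. The original one \cite{NS} encodes $\mad(G)$ in an auxiliary network by the max-flow min-cut theorem. It turns a maximum flow into a partial orientation of $G$, reroutes the flow until this orientation is acyclic, selects $S$ greedily along the orientation, and finally exhibits a flow in the network of $G-S$.

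The second proof is due to Grzesik, Kopfov\'a, Kucheriya, Li and Prorok \cite{GKKLP}. They recently showed that $\mad$ is \emph{partitionable}: if $a,b>0$ and $\mad(G)<a+b$, then $V(G)$ splits into sets $A$ and $B$ with $\mad(G[A])<a$ and $\mad(G[B])<b$. The existence of $S$ follows by taking $a=k$ and $b$ slightly larger than $\mad(G)-k$. Their argument starts from the same network, perturbs the flow, converts it into vertex weights by a theorem of Ford \cite{Ford} on the Bradley--Terry model, and minimizes a weighted potential over all partitions. It proves more than the existence of $S$, but it comes with no bound on the running time.

Our proof needs no network, orientation or min-max theorem. It consists of an upper bound on one function $\Phi_c$ and a comparison of two of its values. The existence of $S$ follows from the definition of $\mad$ alone. To compute $S$, we note that maximizing $\Phi_c$ is a linear program.

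Two ingredients are borrowed. The greedy selection is that of \cite{NS}, run along a differently obtained order. The level-set calculation in Lemma \ref{bounded} is the one Charikar \cite{Charikar} used for his linear program for densest subgraphs, and $\Phi_c$ is a Lagrangian form of that program with one argument of each minimum shifted by $1$. What we add is this shift, and the observation that it makes any maximizer order the vertices correctly.

Section \ref{Prelims} fixes the notation, and Section \ref{main} contains the whole proof of Theorem \ref{mainres}. In Section \ref{conclusions} we show that linear programming can be avoided in the algorithm too, and we close with a question.

\section{Preliminaries} \label{Prelims}

Throughout, $G=(V,E)$ is a finite simple graph with $n \ge 1$ vertices, and $N(v)$ is the set of neighbours of a vertex $v$. For $X \subseteq V$ we write $G[X]$ for the subgraph induced by $X$ and $e(X)$ for its number of edges. Thus
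$$\mad(G) = \max_{\emptyset \ne X \subseteq V} \frac{2e(X)}{|X|}.$$
As in \cite{NS}, the graph with no vertices has $\mad$ equal to $-\infty$. A graph is \emph{$d$-degenerate} if all its nonempty subgraphs have minimum degree at most $d$.

A \emph{height function} is a map $h \colon V \to [0,\infty)$. To \emph{raise} a set $X \subseteq V$ is to add $1$ to the height of every vertex of $X$.

The only result we quote is the following.

\begin{fact}[\cite{Khachiyan}, see also \cite{Schrijver}] \label{LP}
A feasible linear maximization program whose objective is bounded from above has an optimal solution. Given a linear program with rational coefficients, one can decide in polynomial time whether it has an optimal solution, and find one if it does.
\end{fact}

\section{Proof of Theorem \ref{mainres}} \label{main}

For a real number $c$ and a height function $h$, let
$$\Phi_c(h) := \sum_{v \in V} \sum_{u \in N(v)} \min\{h(v),\, h(u)+1\} \;-\; c \sum_{v \in V} h(v).$$
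The double sum has one term for each ordered pair $(v,u)$ of adjacent vertices, so it has $2|E|$ terms.

\begin{lemma} \label{bounded}
If $c = \mad(G)$, then $\Phi_c(h) \le 2|E|$ for every height function $h$.
\end{lemma}

\begin{proof}
For $t \ge 0$ let $X_t := \{v \in V : h(v) > t\}$. An edge $uv$ lies inside $X_t$ exactly when $t < \min\{h(v),h(u)\}$, so
$$\sum_{v \in V} \sum_{u \in N(v)} \min\{h(v), h(u)\} = \int_0^\infty 2e(X_t)\,dt \le \int_0^\infty c\,|X_t|\,dt = c \sum_{v \in V} h(v).$$
Replacing $h(u)$ by $h(u)+1$ increases each of the $2|E|$ minima by at most $1$.
\end{proof}

\begin{lemma} \label{compute}
In polynomial time one can find a number $c \le \mad(G)$ and a height function maximizing $\Phi_c$.
\end{lemma}

\begin{proof}
Maximizing $\Phi_c$ is a feasible linear program: replace each term $\min\{h(v),h(u)+1\}$ by a variable $y_{vu}$ subject to $y_{vu} \le h(v)$ and $y_{vu} \le h(u)+1$. Using Fact \ref{LP}, try the values $c = 2a/b$, for integers $0 \le a \le |E|$ and $1 \le b \le n$, in increasing order until the program has an optimal solution. By Lemma \ref{bounded}, this happens at the latest when $c = \mad(G)$.
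\end{proof}

The heights serve only to order the vertices in the following procedure, where ties are broken arbitrarily.

\begin{algorithm}[H]
\caption{} \label{alg}
\begin{algorithmic}
\Function{Greedy}{$G, h, k$}
\State $S \gets \emptyset$
\For{$v \in V$, from the highest to the lowest}
  \If{$v$ has fewer than $k$ neighbours in $S$}
    \State $S \gets S \cup \{v\}$
  \EndIf
\EndFor
\State \Return $S$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem} \label{algo}
Suppose that $h$ maximizes $\Phi_c$, and let $S$ be the output of \textsc{Greedy}$(G,h,k)$. Then $G[S]$ is $(k-1)$-degenerate and $\mad(G-S) \le c-k$.
\end{theorem}

\begin{proof}
In any nonempty subgraph of $G[S]$, the vertex selected last has degree at most $k-1$. This gives the first claim.

For the second, take a nonempty set $X \subseteq V \setminus S$ and raise it, obtaining a height function $h'$. No term $\min\{h(v),h(u)+1\}$ decreases. For $v \in X$ and $u \in N(v)$, the term increases by $1$ in each of two disjoint cases.
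\begin{itemize}
\item $u \in X$. Both arguments of the minimum increase by $1$. There are $2e(X)$ such pairs $(v,u)$.
\item $u \in S$ and $h(u) \ge h(v)$. The minimum changes from $h(v)$ to $h(v)+1$. There are at least $k|X|$ such pairs, because each $v \in X$ was rejected for having at least $k$ neighbours selected before it.
\end{itemize}
Since $h$ is a maximizer,
$$0 \;\ge\; \Phi_c(h') - \Phi_c(h) \;\ge\; 2e(X) + k|X| - c|X|.$$
Hence $2e(X)/|X| \le c-k$, as required.
\end{proof}

Running Algorithm \ref{alg} on the height function from Lemma \ref{compute} proves Theorem \ref{mainres}. As the hypothesis $k \le \mad(G)$ was never used, the cases $k=1$ and $k=2$ read as follows.

\begin{corollary}[\cite{NS}] \label{special}
In every graph $G$ one can find, in polynomial time, an independent set $I$ with $\mad(G-I) \le \mad(G)-1$ and a set $F$ inducing a forest with $\mad(G-F) \le \mad(G)-2$.
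\end{corollary}

\section{Conclusions and open problems} \label{conclusions}

The existence of $S$ does not depend on Fact \ref{LP}. Indeed, let $c = \mad(G) = a/b$ with $a,b$ integers and $b>0$, and allow only integer heights. The values of $\Phi_c$ are then integer multiples of $1/b$, bounded from above by Lemma \ref{bounded}, so one of them is the largest. The proof of Theorem \ref{algo} applies unchanged, since raising a set keeps the heights integral.

The link with \cite{NS} is that the dual of our linear program is a minimum-cost version of their flow problem. By working with the heights directly, we never have to construct the flow or remove its cycles.

For a reader who wants an algorithm with no quoted result at all, here is another way to obtain the heights. Let $w(t) := \min\{2, \max\{0, 1+t\}\}$, and define the \emph{load} of a vertex $v$ under $h$ to be
$$\sum_{u \in N(v)} w\bigl(h(u)-h(v)\bigr).$$
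Since $w(t)+w(-t)=2$, every edge shares two units of load between its ends. Loads governed by vertex labels also appear in \cite{GKKLP}, and the process below is in the spirit of relabelling in the push--relabel method \cite{GT}. It clearly runs in polynomial time.

\begin{proposition}
Start with all heights equal to $0$, and $n^5$ times add $n^{-3}$ to the height of a vertex of maximum load. Among the height functions encountered, let $h^*$ be one whose maximum load is smallest. Then the output $S$ of \textsc{Greedy}$(G,h^*,k)$ has the properties stated in Theorem \ref{mainres}.
\end{proposition}

\begin{proof}
Let $L$ be the maximum load under $h^*$. Each step lifts a vertex of load at least $L$, lowers its load by less than $n^{-2}$, and lowers no other load. So at the end every vertex of positive height has load greater than $L-n^{-2}$. The final heights sum to $n^2$, so one of them is at least $n$. If they are all positive, let $Y := V$. Otherwise two consecutive values among them differ by more than $1$, and we let $Y$ be the set of vertices above this gap. In both cases edges leaving $Y$ put no load on $Y$, so the final loads in $Y$ sum to $2e(Y)$. Therefore $L - n^{-2} < 2e(Y)/|Y| \le \mad(G)$.

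As before, $G[S]$ is $(k-1)$-degenerate. Let $X \subseteq V \setminus S$ be nonempty. Under $h^*$, each $v \in X$ has at least $k$ neighbours in $S$ that are no lower than $v$, and each of them contributes at least $1$ to the load of $v$. Summing the loads over $X$ gives
$$\frac{2e(X)}{|X|} + k \le L < \mad(G) + n^{-2}.$$
Distinct fractions with denominators at most $n$ differ by at least $n^{-2}$, so $2e(X)/|X| + k \le \mad(G)$.
\end{proof}

Our argument does not recover the full partition theorem of \cite{GKKLP}. For $a \in \{1,2\}$, Corollary \ref{special} produces the partition efficiently, but we do not know the answer to the following question in general.

\begin{question}
Given positive rationals $a,b$ and a graph $G$ with $\mad(G)<a+b$, can a partition $V = A \uplus B$ with $\mad(G[A])<a$ and $\mad(G[B])<b$ be found in polynomial time?
\end{question}

\end{document}
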